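\documentclass[a4paper,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\st}{\mathsf t}
\newcommand{\sy}{\mathsf y}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
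\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Heating to Infinite Temperature in Quantum Lattice Systems under Rough Quasi-Periodic Driving}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that a typical quasi-periodic drive with $n\ge2$ frequencies and regularity $p<\frac{n-1}2$ heats every local lattice Hamiltonian to infinite temperature, in the thermodynamic limit and at every driving frequency $\lambda$. Heating is complete after a time $\lambda^{\theta+}$, with $\theta=\frac{n-1+2p}{n-1-2p}$, and it follows a prethermal plateau of polynomial length. Here a typical drive is a Gaussian Fourier series, drawn independently at each site, and one realization works for all finite range Hamiltonians and all initial states at once. Both the exponent and the threshold are optimal: free spins keep their magnetization up to times $\lambda^{\theta-}$, and forever if $p>\frac{n-1}2$. We also prove heating for Baire generic Hamiltonians and for travelling wave drives. The proof combines a Gaussian decomposition of the drive with matrix martingales, entropy production, and a KAM scheme of low regularity.
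\end{abstract}

\tableofcontents

\section{Introduction}

An isolated many-body system which is driven forever is expected to absorb energy until no local measurement can distinguish it from the \emph{infinite-temperature state}. A fast drive postpones this outcome by a long \emph{prethermal} stage, and most of the rigorous theory concerns this delay. For periodic driving of frequency $\lambda$, the energy density is almost conserved for times exponential in $\lambda$ \cite{ADHH}. For analytic quasi-periodic driving the time is a stretched exponential \cite{EHD,GL1}. For drives of class $C^p$ with $n$ frequencies, $p\ge n+1$ and Diophantine exponent $\tau$, Gallone and Langella \cite{GL} obtained the time $\lambda^{p/\tau-}$. Other aperiodic drives are treated in \cite{Mori,Sim}, and a power law has been measured with rectangular pulses \cite{He}.

These theorems bound the lifetime from below and do not say that the system ever heats. The instability result of \cite{GL} uses non interacting spins, and a different drive for each frequency of a sequence. The change of energy there is a Rabi oscillation, which is later undone. The existence of a single system whose energy density changes by an amount of order one is raised in \cite{GL} as an open question. Behind it lies a more basic one: does an \emph{interacting} system under quasi-periodic driving reach infinite temperature, and when?

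In this work we answer both questions for drives of low regularity. We consider
\begin{equation}\label{eq:intro}
H(t)=H_0+V(\lambda\nu t)\,,
\end{equation}
where $H_0$ is an arbitrary local Hamiltonian, $\nu\in\R^n$ is Diophantine, and $V$ consists of on-site fields given by random Fourier series of regularity $p$. The fields are drawn once and for all, and the dynamics is unitary. If $p<\frac{n-1}2$, we prove that the densities of all local observables take their infinite-temperature values after a time
\begin{equation}\label{eq:introtime}
t\sim\lambda^{\theta+}\,,\qquad\theta=\frac{n-1+2p}{n-1-2p}\,.
\end{equation}
No ergodicity is assumed: $H_0$ may be integrable or strongly disordered, in any dimension. For free spins, \eqref{eq:introtime} is the true heating time, and for $p>\frac{n-1}2$ they do not heat at all. Thus $p=\frac{n-1}2$ separates the random drives that heat everything from those that do not.

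\medskip\noindent
\textbf{Ideas of the proof.} The Fourier modes $|k|\le K$ of the drive have frequencies $\lambda\nu\cdot k$ with spacing about $\lambda K^{1-n}$. Those with $|k|\sim K$ and small frequency have amplitude $K^{-s}$, where $s=p+\frac{n-1}2$. The resonances overlap when $K^{-s}>\lambda K^{1-n}$. This happens at some scale when $s<n-1$, and the first such scale gives the time $K^s=\lambda^\theta$. Our results are a rigorous many-body form of this criterion, which goes back to Chirikov \cite{Chirikov}.

To use the overlap, we note that the orbit $\lambda\nu t$, $0\le t\le T$, has an embedded tubular neighbourhood of radius about $(\lambda T)^{-1/(n-1)}$. Bump functions in this tube allow us to write the drive, on this time window, as a background plus a train of weak independent pulses. Any local observable is a sum of commutators with the operators to which the pulses couple. We show that the time average of such a commutator is, up to small errors, a combination of forward and backward matrix martingales. This bounds its operator norm, with a failure probability so small that a union bound over all Hamiltonians is affordable. A separate entropy argument removes the time average when the initial state is given. For the converse we use a KAM scheme in which Fourier coefficients are measured in weighted $\ell^\infty$ norms. It runs until the resonances begin to overlap.

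\medskip\noindent
\textbf{Related literature on ergodic driven systems.} Relaxation to infinite temperature is known for special solvable dynamics, such as Clifford automata \cite{KR} and dual-unitary circuits \cite{BKP}. In a fixed finite dimensional Hilbert space, quasi-periodic driving can lead either to pure point spectrum \cite{BJL} or to ergodicity \cite{Eliasson,PC}. The effect of the number of frequencies on many-body localization is studied, non rigorously, in \cite{LCC}. We are not aware of an earlier upper bound on the heating time of a general interacting system under quasi-periodic driving.

Several of our tools are borrowed. That independent local noise produces entropy whatever the dynamics is an idea of \cite{ABIN}, and the use of entropy production to identify local states is in the spirit of \cite{GPV}. The forward--backward decomposition is modelled on that of Lyons and Zheng \cite{LZ}, and the matrix concentration bound is that of \cite{AW,Tropp}. The reducibility scheme descends from \cite{DS}; see \cite{WY} for recent results on rough cocycles.

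\paragraph{Notation.} We write $\T^n=(\R/2\pi\Z)^n$, $|k|$ for the Euclidean norm, and $\langle k\rangle=(1+|k|^2)^{1/2}$. The operator norm is $\|\cdot\|$ and the trace norm is $\|\cdot\|_1$. The cube $\{y\in\Z^d:|y-x|_\infty\le R\}$ is $\cB_R(x)$. The propagator of $H(t)$ is $U_H(t,t')$, and $U_H(t)=U_H(t,0)$. The letters $c,C$ denote positive \emph{intensive} constants. They may depend on the fixed parameters of a statement, but not on the volume, the frequency $\lambda$, the time, or the random fields.

\subsection{Setting and Main Results}

Let $\Lambda\subset\Z^d$ be a finite box, with Hilbert space $\bigotimes_{x\in\Lambda}\C^q$, $q\ge2$. Thermodynamic limits are taken along $\Lambda=[-L,L]^d\cap\Z^d$. Let $\sigma^a$, $1\le a\le q^2-1$, be traceless self-adjoint matrices with $\Tr\sigma^a\sigma^{a'}=2\delta_{aa'}$. For $q=2$ we take the Pauli matrices.

We fix $n\ge2$ and $\nu\in[\frac12,2]^n$ such that for every $\eta>0$ there is $\gamma>0$ with
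\begin{equation}\label{eq:dioph}
|\nu\cdot k|\ge\gamma|k|^{-(n-1)-\eta}\,,\qquad\dist(k,\R\nu)\ge\gamma|k|^{-\frac1{n-1}-\eta}\qquad\forall k\in\Z^n\setminus\{0\}\,.
\end{equation}
By the Borel--Cantelli lemma almost every $\nu$ qualifies. For $n=2$, so does $\nu=(1,\frac{1+\sqrt5}2)$.

\begin{definition}[Local Hamiltonians]
For real $\kappa,\alpha>0$, let $\cO_{\kappa,C^\alpha}$ be the Banach space of families $H=\{H_S\}$, indexed by the finite connected sets $S\subset\Z^d$, where $H_S$ is a $C^\alpha$ function on $\T^n$ with values in the self-adjoint operators supported in $S$, and
\[
\|H\|_{\kappa,C^\alpha}:=\sup_x\sum_{S\ni x}e^{\kappa|S|}\|H_S\|_{C^\alpha}<\infty\,.
\]
In the volume $\Lambda$ we put $H(\varphi)=\sum_{S\subset\Lambda}H_S(\varphi)$. For $R\in\N$, let $\cL_R$ be the set of time independent operators $O=\sum_{x\in\Lambda}O_x$, where $O_x$ is self-adjoint, traceless, supported in $\cB_R(x)\cap\Lambda$, and $\|O_x\|\le R$.
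\end{definition}

\begin{definition}[Random drive of regularity $p$]\label{def:drive}
Fix $p>0$ and $r\ge1$, and put $s=p+\frac{n-1}2$. Let
\begin{equation}\label{eq:xi}
\xi(\varphi)=\sum_{k\in\Z^n\setminus\{0\}}a_kz_ke^{\ii k\cdot\varphi}\,,\qquad a_k=\langle k\rangle^{-s}\langle\nu\cdot k\rangle^{-r}\,,
\end{equation}
where the $z_k$ are standard complex Gaussians, independent except that $z_{-k}=\bar z_k$. With independent copies $\xi_{x,a}$ of $\xi$, the drive is
\begin{equation}\label{eq:V}
V(\varphi)=\sum_{x,a}\xi_{x,a}(\varphi)\,\sigma_x^a\,.
\end{equation}
\end{definition}

\begin{remark}\label{rem:reg}
Summing over $k_1$ first gives $\sum_{|k|\le K}\langle\nu\cdot k\rangle^{-2}\le CK^{n-1}$. Hence $\sum_ka_k^2|k|^{2p'}<\infty$ for all $p'<p$. By the theorems of Kolmogorov and Fernique, $\xi\in C^{p'}$ almost surely for all $p'<p$, and $\|\xi\|_{C^{p'}}$ has moments of all orders. (See \cite{Bog} for these and the other standard Gaussian facts used below.) For large $r$ the signal $t\mapsto\xi(\lambda\nu t)$ is as smooth as one likes: the roughness is transversal to the flow.
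\end{remark}

Every $O\in\cL_R$ has expectation zero at infinite temperature. We measure the distance from that state as follows.

\begin{definition}[Deviation from infinite temperature]
For a Hamiltonian $H(t)$ in the volume $\Lambda$, let
\begin{equation}\label{eq:D}
\cD_{R,\Lambda}(H,T):=\sup_{W,O\in\cL_R}\ \sup_\rho\ \frac1{T|\Lambda|}\int_0^T\big|\Tr\rho\,U_{H+W}^*(t)\,O\,U_{H+W}(t)\big|\ud t\,,
\end{equation}
where $\rho$ runs over all density matrices. For a Hamiltonian $H(\varphi)$ on $\T^n$, put $H_{\lambda,\varphi}(t)=H(\varphi+\lambda\nu t)$ and
\[
\cD_R(H;\lambda,T):=\limsup_{L\to\infty}\ \sup_{\varphi\in\T^n}\cD_{R,\Lambda}(H_{\lambda,\varphi},T)\,.
\]
\end{definition}

Thus $\cD_R$ is small if every initial state looks infinitely hot at most times, and if this remains true after adding any static $W\in\cL_R$. Throughout,
\begin{equation}\label{eq:theta}
b:=\frac{2p}{n-1}\,,\qquad\theta:=\frac{1+b}{1-b}\quad(b<1)\,.
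\end{equation}

\begin{theorem}[Heating to infinite temperature]\label{thm:main}
Let $0<p<\frac{n-1}2$, let $H_0\in\cO_{\kappa,C^\alpha}$ for some $\kappa,\alpha>0$, and let $H=H_0+V$. Write $U(t)$ for the propagator of $H(\lambda\nu t)$. For every $\varepsilon>0$ and $R\in\N$ there are intensive constants $c,C$ such that the following holds.
\begin{itemize}
\item[(i)] Almost surely, for all $\lambda\ge1$ and all $T\ge\lambda^{\theta+\varepsilon}$,
\[
\cD_R(H;\lambda,T)\le CT^{-c}\,.
\]
\item[(ii)] For each $\Lambda$ fix a non random state $\rho_\Lambda$ and a non random $O_\Lambda\in\cL_R$. Almost surely, for all $\lambda\ge1$ and all $t\ge\lambda^{\theta+\varepsilon}$,
\[
\limsup_{L\to\infty}|\Lambda|^{-1}\big|\Tr\rho_\Lambda U^*(t)O_\Lambda U(t)\big|\le Ct^{-c}\,.
\]
\item[(iii)] If $H_0$ does not depend on $\varphi$, then for all $\Lambda$, $\lambda\ge1$ and $t\ge0$,
\[
|\Lambda|^{-1}\,\E\,\|U^*(t)H_0U(t)-H_0\|\le C(1+t)\,\lambda^{-\frac{1+b}2+\varepsilon}\,.
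\]
\end{itemize}
\end{theorem}

For the converse, take $q=2$ and $H_0=\frac12\sum_xE_x\sigma^3_x$, where the $E_x$ are uniform in $[E_0,2E_0]$ and independent of each other and of $V$. Start with all spins up, and let $\mathcal M_\lambda(t)$ be the thermodynamic limit of the expectation of $|\Lambda|^{-1}\sum_x\sigma_x^3$ at time $t$. By the law of large numbers this limit exists almost surely and is not random.

\begin{theorem}[Optimality of the exponent and of the threshold]\label{thm:opt}
For every $p>0$ and $\delta>0$ there is $E_0$ with the following properties.
\begin{itemize}
\item[(i)] If $p<\frac{n-1}2$ and $\varepsilon>0$, then for all large $\lambda$ one has $\mathcal M_\lambda(t)\ge1-\delta$ for $0\le t\le\lambda^{\theta-\varepsilon}$.
\item[(ii)] If $p>\frac{n-1}2$, then for all large $\lambda$ one has $\mathcal M_\lambda(t)\ge1-\delta$ for all $t\ge0$.
\end{itemize}
\end{theorem}

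The fields in \eqref{eq:V} are not bounded uniformly in $x$. The next two results concern uniformly bounded drives. In the second one, all sites see translates of the same profile.

\begin{corollary}[Generic heating]\label{cor:gen}
Let $\kappa>0$ and $0<\alpha<\frac{n-1}2$. For every $H$ in a dense $G_\delta$ subset of $\cO_{\kappa,C^\alpha}$, one has $\lim_{T\to\infty}\cD_R(H;\lambda,T)=0$ for all $\lambda\ge1$ and $R\in\N$.
\end{corollary}

\begin{theorem}[Travelling waves]\label{thm:wave}
Assume $(d+1)b<1$ and put $\theta_d=\frac{1+b}{1-(d+1)b}$. Let $\xi_a$ be independent copies of $\xi$. For $\zeta\in(\T^n)^d$ write $\zeta x=\sum_ix_i\zeta_i$ and
\[
V^\zeta(\varphi)=\sum_{x,a}\xi_a(\varphi+\zeta x)\,\sigma^a_x\,.
\]
Let $\varepsilon>0$ and $R\in\N$. There is $c>0$ such that, for almost every $\zeta$ and $(\xi_a)$, there is $C_{\zeta,\xi}<\infty$ with $\cD_R(V^\zeta;\lambda,T)\le C_{\zeta,\xi}T^{-c}$ for all $\lambda\ge1$ and $T\ge\lambda^{\theta_d+\varepsilon}$.
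\end{theorem}

\begin{remark}[Comments on Theorem \ref{thm:main}]\leavevmode
\begin{enumerate}
\item In item (i), the Hamiltonian $W$ and the state $\rho$ may be chosen with full knowledge of the drive. A time average is then unavoidable, since for each $t$ some initial state is cold at time $t$. Item (ii) shows that a given state is hot at \emph{every} late time.
\item Take a static $H_0\in\cL_R$ and a state with energy density $e\ne0$. By (iii) the energy density stays near $e$ up to times $\lambda^{\frac{1+b}2-}$. By (ii) it stays near $0$ from time $\lambda^{\theta+}$ on. This gives a single system as asked for in \cite{GL}, for any such $H_0$ and at every frequency, in the range $p<\frac{n-1}2$.
\item Any finite regularity is allowed if there are enough frequencies. For two frequencies the threshold is $p=\frac12$, which is also the Sobolev regularity of a rectangular pulse. We prove nothing about rectangular pulses themselves, nor about spatially uniform drives.
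\end{enumerate}
\end{remark}

\begin{remark}[Comments on Theorem \ref{thm:opt}]\leavevmode
\begin{enumerate}
\item Together, the two theorems show that the heating time of these free spins is $\lambda^{\theta+o(1)}$. An interacting system may heat earlier, within the limit set by Theorem \ref{thm:main}(iii).
\item The range $p\ge n+1$ of \cite{GL} lies above the threshold. There, by item (ii), a heating theorem for the drives \eqref{eq:V} must use properties of $H_0$, and we leave that problem open. The threshold is sharp for these random drives. We do not claim that it is sharp in Corollary \ref{cor:gen} or Theorem \ref{thm:wave}.
\end{enumerate}
\end{remark}

\section{Heating estimates on a finite time window}\label{sec:window}

Quasi-periodicity plays no role in this section. Let $T\ge1$, let $\Lambda$ be any box, and let
\begin{equation}\label{eq:H}
H(t)=H_0(t)+\sum_{x,a}u_{x,a}(t)\sigma_x^a\,,\qquad0\le t\le T\,.
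\end{equation}
Here $H_0(t)=\sum_{S\subset\Lambda}H_{0,S}(t)$ is non random and continuous, the sets $S$ are connected, and $\sum_{S\ni x}e^{\kappa|S|}\sup_t\|H_{0,S}(t)\|\le J$ for all $x$. The fields $u_{x,a}$ are real and continuous. We put
\[
m_x:=1+\sum_a\sup_t|u_{x,a}(t)|\,,\qquad\fm^2:=|\Lambda|^{-1}\sum_xm_x^2\,.
\]
Constants depend only on $d,q,\kappa,J,R$.

\begin{definition}\label{def:pulses}
Let $M\in\N$, $h=T/M$, $t_j=jh$ and $0<\mu\le h\le1$. The random fields $u_{x,a}$ \emph{contain pulses} of length $h$ and strength $\mu$ if, possibly on a larger probability space,
\[
u_{x,a}(t)=w_{x,a}(t)+\mu\sum_{j=1}^Mg_{j,x,a}\,\phi_j(t)\,.
\]
Here the $g_{j,x,a}$ are independent standard Gaussians, independent of $(w_{x,a})$, and $\phi_j\ge0$ is a non random continuous function supported in $[t_{j-1},t_j]$ with $\int\phi_j=1$. We put $\Gamma:=M\mu^2$.
\end{definition}

The section is devoted to the following two estimates, in which the fields are assumed to contain pulses.

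\begin{proposition}[All initial states]\label{prop:all}
There is an intensive constant $C_0$ such that, for every $N\in\N$ and every $I\ge C_0\log(2T)+N/|\Lambda|$, with probability at least $1-e^{-I|\Lambda|}$,
\[
\cD_{R,\Lambda}(H,T)\le C\sqrt{I/\Gamma}+C\fm\,(Ih+T/N)+C/T\,.
\]
\end{proposition}

\begin{proposition}[A given initial state]\label{prop:one}
For non random $\rho$ and $O\in\cL_R$,
\[
|\Lambda|^{-1}\big|\E\Tr\rho\,U_H^*(T)OU_H(T)\big|\le C\big(\Gamma^{-1}+h^2\,\E\fm^2\big)^{1/8}\,.
\]
\end{proposition}

\subsection{Locality and concentration}

\begin{lemma}\label{lem:LR}
Let $H$ and $\tilde H$ be of the form \eqref{eq:H}, and let $A,B$ be supported in $X,Y$.
\begin{itemize}
\item[(i)] $\|[H(t),A]\|\le C\|A\|\sum_{x\in X}m_x$.
\item[(ii)] If $X\cap Y=\emptyset$ then, with an intensive constant $v$,
\[
\|[U_H^*(t,t')AU_H(t,t'),B]\|\le C\|A\|\|B\|\,(e^{v|t-t'|}-1)\sum_{x\in X,\,y\in Y}e^{-\kappa|x-y|/2}\,.
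\]
\item[(iii)] If $H-\tilde H=\sum_SD_S(t)$ with $D_S$ supported in $S$, and $O\in\cL_R$, then
\[
\|U_H^*(t)OU_H(t)-U_{\tilde H}^*(t)OU_{\tilde H}(t)\|\le C(1+t)^d\int_0^t\sum_S|S|\,\|D_S(t')\|\ud t'\,.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Item (i) is immediate. Item (ii) is the Lieb--Robinson bound of \cite[Theorem 3.1]{NSY}. It applies because $\sum_{S\ni x,y}\|H_{0,S}\|\le Je^{-\kappa|x-y|}$, the sets $S$ being connected. The fields $u$ do not affect the constants: passing to their interaction picture preserves the support and the norm of every term. By (ii) and the trivial bound,
\[
\sum_x\big\|[D_S,U_H^*(t,t')O_xU_H(t,t')]\big\|\le C\|D_S\|\sum_{y\in S}\sum_x\min\{1,e^{vt-\kappa|x-y|/2}\}\le C|S|\|D_S\|(1+t)^d
\]
for $0\le t'\le t$. Item (iii) follows from Duhamel's formula.
\end{proof}

Let $\cE_x$ be the normalized partial trace over the site $x$, tensored with the identity at $x$. The completeness relation $\sum_a\sigma^aA\sigma^a=2\Tr A-\frac2qA$ on $\C^q$ gives
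\begin{equation}\label{eq:casimir}
A-\cE_xA=\frac1{4q}\sum_a[\sigma^a_x,[\sigma^a_x,A]]\,.
\end{equation}

\begin{lemma}[Matrix martingales]\label{lem:mart}
Let $g_1,g_2,\dots$ be finitely many independent standard Gaussians. Let $f(g)$ be one of $g$, $\sgn g$, $|g|-\sqrt{2/\pi}$. Let $B_i$ be self-adjoint $D\times D$ matrices which depend only on $g_1,\dots,g_{i-1}$, with $\|B_i\|\le c_i$, and put $S=\sum_if(g_i)B_i$. Then for non random self-adjoint $S_0$ and for $z>0$,
\[
\E\Tr e^{S_0+S}\le e^{\frac12\sum c_i^2}\Tr e^{S_0}\,,\qquad\mathbb P\Big(\|S\|^2>2(z+\log D)\sum c_i^2\Big)\le2e^{-z}\,.
\]
\end{lemma}
\begin{proof}
In all three cases $\E e^{cf(g)}\le e^{c^2/2}$ for real $c$; the last case is Gaussian concentration. Hence $\E[e^{f(g_i)B_i}\,|\,g_1,\dots,g_{i-1}]\le e^{c_i^2/2}$ as operators. Removing the terms of $S$ one at a time, starting from the last, by the Golden--Thompson inequality $\Tr e^{A+B}\le\Tr e^Ae^B$, gives the first bound. The second follows by applying the first to $\pm cS$, using Markov's inequality, and optimizing in $c$.
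\end{proof}

\subsection{Forward and backward martingales}

\begin{proof}[Proof of Proposition \ref{prop:all}]
\emph{Step 1: reductions.} Replace each $W_x$ and $O_x$ in \eqref{eq:D} by the nearest point of a $T^{-d-2}$-net. By Lemma \ref{lem:LR}(iii) this costs at most $C/T$, and it leaves at most $(2T)^{C|\Lambda|}$ pairs $(W,O)$. Fix one pair, absorb $W$ into $H_0$, and write $U=U_H$.

Order the sites of $\cB_R(z)\cap\Lambda$. Since $O_z$ is traceless, it is the telescopic sum over these sites $x$ of $(1-\cE_x)\prod_{x'<x}\cE_{x'}O_z$. By \eqref{eq:casimir},
\[
O=\sum_{x,a}\ii[\sigma_x^a,A_{x,a}]\,,
\]
with $A_{x,a}$ self-adjoint, supported in $\cB_{2R}(x)$, and $\|A_{x,a}\|\le C$. Split $\Lambda$ into residue classes modulo $2R+1$. It suffices to treat one class $X$ and one index $a$, which we now omit. So we have to estimate
\[
B=\sum_{x\in X}B_x\,,\qquad B_x=\ii[\sigma_x,A_x]\,,
\]
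where $x$ is the only point of $X$ in $\cB_{2R}(x)$. Put $B_x(t)=U^*(t)B_xU(t)$, $B(t)=\sum_xB_x(t)$ and $\bar m_x=\sum_{z\in\cB_{2R}(x)\cap\Lambda}m_z$. By Lemma \ref{lem:LR}(i), $B_x(t)$ has Lipschitz constant $C\bar m_x$, and so $B(t)$ has Lipschitz constant $C\fm|\Lambda|$.

Cut $[0,T]$ into $N$ equal intervals. Given $\rho$, let $\chi(t)=\pm1$ be the sign of $\Tr\rho B$ at the left endpoint of the interval containing $t$, and put $\chi_j=\chi(t_{j-1})$. Then
\begin{equation}\label{eq:signs}
\frac1T\int_0^T|\Tr\rho B(t)|\ud t\le\frac1M\Big\|\sum_{j=1}^M\chi_jB(t_{j-1})\Big\|+C\fm|\Lambda|(h+T/N)\,.
\end{equation}
There are at most $2^N$ such sequences $(\chi_j)$. Fix one.

\emph{Step 2: an exact identity.} Condition on $w$ and on all the Gaussians except the $g_{j,x}$ with $x\in X$ and the chosen index $a$. Then
\[
H(t)=H'(t)+\mu\sum_j\sum_{y\in X}g_{j,y}\phi_j(t)\sigma_y\,,
\]
where $H'$ is non random and of the form \eqref{eq:H}. For $t\in[t_{j-1},t_j]$ let $A_x^j(t)=U_{H'}^*(t_j,t)A_xU_{H'}(t_j,t)$. Then $A^j_x(t_j)=A_x$, $\partial_tA^j_x=-\ii[H',A_x^j]$, and
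\[
\frac{\mathrm d}{\mathrm dt}\,U^*A_x^jU=\mu\,\phi_j\sum_{y\in X}g_{j,y}\,U^*\ii[\sigma_y,A_x^j]U\,.
\]
Integrate, multiply by $\chi_j\sgn g_{j,x}$, and sum over $j$ and $x\in X$. We get
\begin{equation}\label{eq:fb}
S^--S^+=\mu\sum_j\sum_{x,y\in X}\chi_j(\sgn g_{j,x})\,g_{j,y}\int\phi_j(t)\,U^*(t)\,\ii[\sigma_y,A_x^j(t)]\,U(t)\ud t\,,
\end{equation}
where
\[
S^+=\sum_{j,x}\chi_j(\sgn g_{j,x})\,U^*(t_{j-1})A_x^j(t_{j-1})U(t_{j-1})\,,\qquad S^-=\sum_{j,x}\chi_j(\sgn g_{j,x})\,U^*(t_j)A_xU(t_j)\,.
\]

\emph{Step 3: the main term.} For $t\in[t_{j-1},t_j]$, Lemma \ref{lem:LR}(ii) gives $\sum_{x\in X\setminus\{y\}}\|[\sigma_y,A_x^j(t)]\|\le Ch$. On the support of $A_x$, the Hamiltonian $H'$ differs from $H$ only by the pulse at $x$. Hence
\[
\|A_x^j(t)-A_x\|\le\int_{t_{j-1}}^{t_j}\|[H'(t'),A_x]\|\ud t'\le C(h\bar m_x+\mu|g_{j,x}|)\,.
\]
Also $\|B_x(t)-B_x(t_{j-1})\|\le Ch\bar m_x$. Since $\mu\le h$, the right hand side of \eqref{eq:fb} equals $\mu\sum_{j,x}\chi_j|g_{j,x}|B_x(t_{j-1})+\mathcal R$, with
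\[
\|\mathcal R\|\le C\mu h\sum_{j,x}\big(|g_{j,x}|\bar m_x+g_{j,x}^2\big)\,.
\]
With $S^0=\sum_{j,x}\chi_j(|g_{j,x}|-\sqrt{2/\pi})B_x(t_{j-1})$, we have shown that
\begin{equation}\label{eq:key}
\sqrt{2/\pi}\,\mu\sum_j\chi_jB(t_{j-1})=S^--S^+-\mu S^0-\mathcal R\,.
\end{equation}

\emph{Step 4: concentration.} In $S^+$ and $S^0$, the matrices with index $j$ depend only on the $g_{i,\cdot}$ with $i<j$. In
\[
U(T)S^-U^*(T)=\sum_{j,x}\chi_j(\sgn g_{j,x})\,U(T,t_j)A_xU^*(T,t_j)\,,
\]
they depend only on the $g_{i,\cdot}$ with $i>j$. So Lemma \ref{lem:mart} applies to all three sums, with the order of time reversed for the last one. We have $\sum c_i^2\le CM|\Lambda|$ and $D=q^{|\Lambda|}$, and we take $z=3I|\Lambda|$. We may assume $I\ge1$. Using also $\E e^{g^2/4}=\sqrt2$, we find that outside an event of probability $7e^{-3I|\Lambda|}$,
\[
\|S^+\|+\|S^-\|+\|S^0\|\le C|\Lambda|\sqrt{MI}\,,\qquad\sum_{j,x}g_{j,x}^2\le CIM|\Lambda|\,.
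\]
The last bound and the Cauchy--Schwarz inequality give $\|\mathcal R\|\le C\mu hM|\Lambda|I\fm$. Dividing \eqref{eq:key} by $\mu M|\Lambda|$,
\[
\frac1{M|\Lambda|}\Big\|\sum_j\chi_jB(t_{j-1})\Big\|\le C\sqrt{I/\Gamma}+CIh\fm\,.
\]
The number of choices of $(W,O)$, $X$, $a$ and $\chi$ is at most $C2^N(2T)^{C|\Lambda|}$, which is below $\frac17e^{2I|\Lambda|}$ if $C_0$ is large. A union bound and \eqref{eq:signs} conclude the proof.
\end{proof}

\subsection{Entropy production}

\begin{proof}[Proof of Proposition \ref{prop:one}]
By continuity we may assume that $\rho$ is invertible. Condition on $w$, and let $\E_g$ denote the remaining expectation. Put
\[
\rho_j=\E_g\,U_H(t_j)\rho\,U_H^*(t_j)\,,\qquad\hat\rho_j=U_H(t_j,t_{j-1})\,\rho_{j-1}\,U_H^*(t_j,t_{j-1})\,.
\]
The state $\hat\rho_j$ depends only on the variables $g_i:=g_{j,x,a}$, $i=(x,a)$. By independence, $\rho_j=\E_g\hat\rho_j$. Let $\mathsf S$ be the von Neumann entropy. Since $\mathsf S(\hat\rho_j)=\mathsf S(\rho_{j-1})$, the increment $\mathsf S(\rho_j)-\mathsf S(\rho_{j-1})$ is the mean relative entropy of $\hat\rho_j$ with respect to $\rho_j$.

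Let $Z=\sum_ig_iB_i$ with non random self-adjoint $B_i$. The Gibbs variational principle, Jensen's inequality and Lemma \ref{lem:mart} give
\[
\mathsf S(\rho_j)-\mathsf S(\rho_{j-1})\ge\E_g\Tr\hat\rho_jZ-\log\E_g\Tr e^{\log\rho_j+Z}\ge\sum_i\Big(\Tr B_i\,\E_g[g_i\hat\rho_j]-\tfrac12\|B_i\|^2\Big)\,.
\]
Optimizing over the $B_i$,
\begin{equation}\label{eq:prod}
\mathsf S(\rho_j)-\mathsf S(\rho_{j-1})\ge\frac12\sum_i\big\|\E_g[g_i\hat\rho_j]\big\|_1^2\,.
\end{equation}
Gaussian integration by parts and Duhamel's formula yield
\[
\E_g[g_i\hat\rho_j]=-\ii\mu\,\E_g[\tilde\sigma_i,\hat\rho_j]\,,\qquad\tilde\sigma_i=\int\phi_j(t)\,U_H(t_j,t)\sigma_x^aU_H^*(t_j,t)\ud t\,,
\]
and $\|\tilde\sigma_i-\sigma_x^a\|\le Chm_x$ by Lemma \ref{lem:LR}(i). Therefore
\[
\|[\sigma_x^a,\rho_j]\|_1\le\mu^{-1}\big\|\E_g[g_i\hat\rho_j]\big\|_1+Ch\,\E_gm_x\,.
\]
The increments in \eqref{eq:prod} add up to at most $|\Lambda|\log q$. So for some $j$, using \eqref{eq:casimir},
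\[
\frac1{|\Lambda|}\sum_x\|\rho_j-\cE_x\rho_j\|_1^2\le C\delta^2\,,\qquad\delta^2:=\Gamma^{-1}+h^2\,\E_g\fm^2\,.
\]

Write $\mathsf S_x(\rho')$ for the entropy of the site $x$ conditioned on all other sites, in a state $\rho'$. The chain rule and strong subadditivity give $\mathsf S(\rho_j)\ge\sum_x\mathsf S_x(\rho_j)$, and $\mathsf S_x(\cE_x\rho_j)=\log q$. The Alicki--Fannes inequality \cite{AF} implies $|\mathsf S_x(\rho')-\mathsf S_x(\rho'')|\le C\|\rho'-\rho''\|_1^{1/2}$, with $C$ depending only on $q$. As the entropy increases with $j$,
\[
|\Lambda|\log q-\mathsf S(\rho_M)\le|\Lambda|\log q-\mathsf S(\rho_j)\le C|\Lambda|\delta^{1/2}\,.
\]
Split the cubes $\cB_R(x)\cap\Lambda$ into $(2R+1)^d$ families of disjoint cubes. In each family, by subadditivity, the entropy deficits of the cubes add up to at most $C|\Lambda|\delta^{1/2}$. By Pinsker's inequality, $|\Tr\rho_MO_x|^2$ is at most $C$ times the deficit of its cube. Hence $|\Tr\rho_MO|\le C|\Lambda|\delta^{1/4}$. Averaging over $w$ with Jensen's inequality gives the claim.
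\end{proof}

\section{Heating under quasi-periodic driving}

\subsection{Independent pulses in the drive}

\begin{lemma}\label{lem:tube}
Let $\lambda,T,K\ge1$ and let $\varphi_x$ be finitely many points of $\T^n$. Assume that the map
\begin{equation}\label{eq:tube}
(x,\st,\sy)\longmapsto\varphi_x+\st\nu+\sy\in\T^n\,,\qquad0\le\st\le\lambda T\,,\quad\sy\perp\nu\,,\quad|\sy|\le1/K\,,
\end{equation}
is injective. Let $h=T/M$ be such that $\ell:=\lambda h\in[1/K,1]$. Then the fields $u_x(t)=\xi(\varphi_x+\lambda\nu t)$ contain pulses of length $h$, with
\begin{equation}\label{eq:Gamma}
\mu^2=c_1h^2K^{-2p}\ell^{2r-1}\,,\qquad\Gamma=c_1\frac T\lambda K^{-2p}\ell^{2r}\,,
\end{equation}
where $c_1\in(0,1]$ is intensive.
\end{lemma}
\begin{proof}
The series $\xi$ is the standard Gaussian over the Hilbert space $\mathscr H$ of real functions of zero average with $\|f\|_{\mathscr H}^2=\sum_ka_k^{-2}|\hat f(k)|^2<\infty$. Choose $0\le\phi\in C_c^\infty(0,1)$ with $\int\phi=1$. Choose a smooth $\psi$, compactly supported in the open unit ball of $\nu^\perp$, with $\psi(0)=1$ and $\int\psi=0$. Define
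\[
f_{j,x}(\varphi_x+\st\nu+\sy)=h^{-1}\phi(\st/\ell-j+1)\,\psi(K\sy)\,,\qquad1\le j\le M\,,
\]
on the tube with label $x$, and $f_{j,x}=0$ elsewhere. These functions are smooth and have zero average. Their supports are disjoint and have measure at most $C\ell K^{1-n}$. For $0\le t\le T$,
\begin{equation}\label{eq:restrict}
f_{j,x}(\varphi_{x'}+\lambda\nu t)=\delta_{xx'}\phi_j(t)\,,\qquad\phi_j(t):=h^{-1}\phi(t/h-j+1)\,.
\end{equation}

Fix an integer $\mathsf s\ge\max\{s,r\}$. Then $a_k^{-2}$ is at most $K^{2s}\ell^{-2r}$ times the symbol of the differential operator
\[
P=(1-K^{-2}\Delta)^{\mathsf s}\,(1-\ell^2(\nu\cdot\partial)^2)^{\mathsf s}\,.
\]
Since $K\ell\ge1$, we have $|Pf_{j,x}|\le C/h$, and $P$ does not enlarge supports. For real $c_{j,x}$ it follows that
\[
\Big\|\sum c_{j,x}f_{j,x}\Big\|_{\mathscr H}^2\le CK^{2s}\ell^{-2r}\,h^{-2}\,\ell K^{1-n}\sum c_{j,x}^2=Ch^{-2}K^{2p}\ell^{1-2r}\sum c_{j,x}^2\,.
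\]
So for small $c_1$ the map $F:(c_{j,x})\mapsto\mu\sum c_{j,x}f_{j,x}$ is a contraction from Euclidean space to $\mathscr H$. The standard Gaussian on the finite dimensional range of $F$ then has the law of $Fg$ plus an independent Gaussian of covariance $1-FF^*\ge0$, where $g$ is a standard Gaussian vector. The component of $\xi$ orthogonal to this range is independent of it. Thus $\xi$ has the law of $\xi'+\mu\sum g_{j,x}f_{j,x}$ with $\xi'$ independent of $g$, and we conclude by \eqref{eq:restrict}. Note that $\mu\le h$.
\end{proof}

\subsection{Approach to infinite temperature}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
Fix $\varphi$, $\lambda\ge1$ and $T\ge\lambda^{\theta+\varepsilon}$. For a small $\eta\in(0,\frac1{n-1})$, put
\begin{equation}\label{eq:choice}
K=C_1(\lambda T)^{\frac1{n-1}+\eta}\,,\qquad M=\lceil\lambda T^{1+\eta}\rceil\,.
\end{equation}
If the tube \eqref{eq:tube} around the single point $\varphi$ met itself, there would be $k\in\Z^n\setminus\{0\}$ with $|k|\le C\lambda T$ and $\dist(k,\R\nu)\le1/K$. For large $C_1$ this contradicts \eqref{eq:dioph}. Moreover $1/K\le\frac12T^{-\eta}\le\ell\le T^{-\eta}$. We apply Lemma \ref{lem:tube} to each of the independent fields $\xi_{x,a}$. The drive then contains pulses with $h\le T^{-\eta}$ and
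\[
\Gamma\ge c\,T^{1-2r\eta}\lambda^{-1}(\lambda T)^{-b-2p\eta}\,.
\]
Since $\lambda\le T^{1/(\theta+\varepsilon)}$, we have $T^{1-b}\lambda^{-1-b}\ge T^{(1-b)\varepsilon/(\theta+\varepsilon)}$. Hence $\Gamma\ge cT^{c}$ if $\eta$ is small enough, depending on $\varepsilon$.

(i) Apply Proposition \ref{prop:all} with $N=\lceil T^2\rceil$ and $I=C_0\log(2T)+1$, for $|\Lambda|\ge N$. The failure probabilities are summable in $L$. By Remark \ref{rem:reg} and the law of large numbers, $\limsup_L\fm\le C$ almost surely. So almost surely
\begin{equation}\label{eq:fixed}
\limsup_{L\to\infty}\cD_{R,\Lambda}(H_{\lambda,\varphi},T)\le CT^{-c}\,.
\end{equation}
For $0<p'<p$, the averages $|\Lambda|^{-1}\sum_{x,a}\|\xi_{x,a}\|_{C^{p'}}$ are almost surely bounded in $L$. By Lemma \ref{lem:LR}(iii), the functions $(\lambda,\varphi,T)\mapsto\cD_{R,\Lambda}(H_{\lambda,\varphi},T)$ are then equicontinuous on compact sets. Thus \eqref{eq:fixed}, known on a countable dense set of parameters, holds for all of them, uniformly in $\varphi$.

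(ii) Let $F_\Lambda=|\Lambda|^{-1}\Tr\rho_\Lambda U^*(T)O_\Lambda U(T)$. Proposition \ref{prop:one} gives $|\E F_\Lambda|\le CT^{-c}$. We have $\|f\|_{C^0}\le C\|f\|_{\mathscr H}$. By Lemma \ref{lem:LR}(iii), $F_\Lambda$ is therefore a Lipschitz function of $(\xi_{x,a})$ in the norm of $\bigoplus_{x,a}\mathscr H$, with constant $CT^{d+1}|\Lambda|^{-1/2}$. Gaussian concentration and the Borel--Cantelli lemma give $F_\Lambda-\E F_\Lambda\to0$ almost surely. Equicontinuity in $(\lambda,T)$ concludes the proof as before.
\end{proof}

\subsection{The prethermal plateau}

Let $\tau>n-1$ and $\Omega_k=\lambda\nu\cdot k$. By \eqref{eq:dioph},
\begin{equation}\label{eq:sep}
\text{the points }\Omega_k\,,\ |k|\le2K\,,\text{ are at mutual distance at least }\Delta(K):=c_\tau\lambda K^{-\tau}\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $u_{x,a}(t)=\xi_{x,a}(\lambda\nu t)$ and $\bar u_{x,a}(t)=\int_0^\infty e^{-t'}u_{x,a}(t-t')\ud t'$, so that $u=\bar u+\partial_t\bar u$. Since $\frac{n-1}2<s<n-1$, we can choose $\tau$ close to $n-1$ with $\tau/2<s<\tau$. By \eqref{eq:sep}, and because $\Omega_0=0$,
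\[
\E\,\bar u_{x,a}(t)^2=\sum_{k\ne0}\frac{a_k^2}{1+\Omega_k^2}\le C\sum_{K=2^j,\ j\ge0}K^{-2s}\min\{\Delta(K)^{-2},\Delta(K)^{-1}\}\le C\lambda^{-2s/\tau}\,.
\]
With $D_{x,a}=\ii[\sigma_x^a,H_0]$ we have $\partial_t(U^*H_0U)=\sum_{x,a}u_{x,a}U^*D_{x,a}U$. Here $\|D_{x,a}\|\le C$. By Lemma \ref{lem:LR}(i), $\|[H,D_{x,a}]\|\le C\sum_{S\ni x}\|H_{0,S}\|\sum_{y\in S}m_y$, and this has bounded second moment. Insert $u=\bar u+\partial_t\bar u$, integrate the second term by parts, and use the Cauchy--Schwarz inequality. The result is
\[
\E\|U^*(t)H_0U(t)-H_0\|\le C|\Lambda|(1+t)\lambda^{-s/\tau}\,.
\]
Finally, $s/\tau\to\frac{1+b}2$ as $\tau\to n-1$.
\end{proof}

\subsection{Bounded drives}

\begin{proof}[Proof of Corollary \ref{cor:gen}]
Let $F_R(H,T)=\sup_{1\le\lambda\le R}\cD_R(H;\lambda,T)$. It is continuous in $H$ by Lemma \ref{lem:LR}(iii). It is bounded by $R$, and $TF_R(H,T)$ is subadditive in $T$, since suprema are taken over states and phases. So $\lim_TF_R=\inf_TF_R$. The set $\mathcal U_R=\{H:\inf_TF_R(H,T)<1/R\}$ is open, and every element of $\bigcap_R\mathcal U_R$ has the stated property. By Baire's theorem it remains to show that $\mathcal U_R$ is dense.

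Given $H_0$ and $\delta>0$, choose $p\in(\alpha,\frac{n-1}2)$. The law of $\xi$ is a centred Gaussian measure on the separable space obtained by closing the smooth functions in $C^\alpha$. Hence the event $\|\xi\|_{C^\alpha}\le\delta$ has positive probability. Condition each $\xi_{x,a}$ on this event, so that $\|V\|_{\kappa,C^\alpha}\le C\delta$. In the volume $\Lambda$, probabilities increase by a factor of at most $e^{C_\delta|\Lambda|}$. The proof of Theorem \ref{thm:main}(i) therefore goes through with $I$ replaced by $I+C_\delta$. It shows that $H_0+V\in\mathcal U_R$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wave}]
Fix a small $\eta>0$. For uniform $\zeta$ and $x\ne0$, the point $\zeta x$ is uniform on $\T^n$. It lies within $\delta$ of a given segment of bounded length with probability at most $C\delta^{n-1}$. Summing over $x$ and over unit intervals of $\st$ shows that, for almost every $\zeta$, there is $\gamma'>0$ with
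\[
\dist(\st\nu+\zeta x,2\pi\Z^n)\ge\gamma'\big(\langle\st\rangle\langle x\rangle^d\big)^{-\frac1{n-1}-\eta}\qquad\forall\,\st\in\R\,,\ x\in\Z^d\setminus\{0\}\,.
\]
In this proof constants may depend on $\gamma'$.

Let $T\ge\lambda^{\theta_d+\varepsilon}$ be an integer, and let $\Lambda_0$ be a cube of side $\lceil T^{1+\eta}\rceil$. Take $M$ as in \eqref{eq:choice} and $K=C_1(\lambda T|\Lambda_0|)^{\frac1{n-1}+\eta}$. For large $C_1$, the last display and \eqref{eq:dioph} show that \eqref{eq:tube} is injective for the points $\varphi_x=\varphi+\zeta x$, $x\in\Lambda_0$. Lemma \ref{lem:tube}, applied to each $\xi_a$, gives pulses in $\Lambda_0$ with $h\le T^{-\eta}$ and
\[
\Gamma\ge c\,T^{1-2r\eta}\lambda^{-1}(\lambda T|\Lambda_0|)^{-b-2p\eta}\,.
\]
At $\eta=0$ the right hand side is $c\,T^{1-(d+1)b}\lambda^{-1-b}$, so $\Gamma\ge cT^c$ for small $\eta$. Proposition \ref{prop:all} with $N=|\Lambda_0|$ now gives, with probability at least $1-e^{-T}$,
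\begin{equation}\label{eq:box}
\cD_{R,\Lambda_0}(V^\zeta_{\lambda,\varphi},T)\le C\Big(1+\max_a\|\xi_a\|_{C^0}\Big)T^{-c}\,.
\end{equation}
Apply this on a grid of pairs $(\lambda,\varphi)$ with mesh $T^{-C}$, which has polynomially many points. By the Borel--Cantelli lemma, the H\"older continuity of $\xi_a$ and Lemma \ref{lem:LR}(iii), almost surely \eqref{eq:box} holds, with a larger $C$, for all large integers $T$, all admissible $\lambda$ and all $\varphi$.

Tile $\Lambda$ by translates of $\Lambda_0$, up to a remainder of vanishing density. Delete the terms $W_y$ for which $\cB_R(y)$ is not contained in a tile. If $x$ is at distance at least $T^{1+\eta/2}$ from the complement of its tile, then by Duhamel's formula and Lemma \ref{lem:LR}(ii) this changes the evolution of $O_x$ on $[0,T]$ by at most $C/T$. The other sites have density at most $CT^{-\eta/2}$. After the deletion, the tile $z+\Lambda_0$ evolves as $\Lambda_0$ does with the phase $\varphi+\zeta z$ and some $W\in\cL_R$. Hence
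\[
\cD_R(V^\zeta;\lambda,T)\le\sup_\varphi\cD_{R,\Lambda_0}(V^\zeta_{\lambda,\varphi},T)+CT^{-\eta/2}\,.
\]
Non integer $T$ and bounded $T$ are covered by enlarging the constant.
\end{proof}

\section{Persistence of the prethermal regime}

We now prove Theorem \ref{thm:opt}. It concerns a single spin, since $\mathcal M_\lambda(t)$ is the average of its magnetization over $E_x$ and the drive. The core of the proof is the following reducibility statement. We write $\omega=\lambda\nu$, $K_j=2^j$, and $\Delta_j=\Delta(K_j)$ as in \eqref{eq:sep}.

\begin{proposition}\label{prop:kam}
Let $\Phi:[1,\infty)\to(0,\infty)$ be non increasing, with $\Phi(2K)\ge2^{-\mathsf s}\Phi(K)$ for some $\mathsf s>0$. Put $\Phi_j=\Phi(K_j)$ and
\[
x_j=\Big(\frac{(j+1)\Phi_j}{\Delta_j}\Big)^{1/2}\,,\qquad\Sigma=\sum_{j\ge0}\Big(\frac{\Phi_j}{E_0}+x_j\Big)\,.
\]
Let $A$ be a continuous function on $\T^n$ with values in the traceless self-adjoint $2\times2$ matrices, such that $\|\hat A(k)\|\le\Phi(\max\{1,|k|\})$. There are $c_*,C$, depending only on $n$ and $\mathsf s$, such that the following holds if $\Sigma\le c_*$. For all $E\in[E_0,2E_0]$ outside a set of measure $C\Sigma E_0$, there are $E_\infty\in\R$ and a continuous $Y:\T^n\to SU(2)$ with $\|Y-1\|_{C^0}\le C\Sigma$, such that the propagator of $\frac E2\sigma^3+A(\omega t)$ is
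\[
Y(\omega t)\,e^{-\ii tE_\infty\sigma^3/2}\,Y^*(0)\,.
\]
\end{proposition}

\subsection{Reducibility below the overlap}

\begin{proof}[Proof of Proposition \ref{prop:kam}]
\emph{Norms.} Put
\[
\|F\|_{(j)}=\sup_k\frac{\|\hat F(k)\|}{\Phi(\max\{K_j,|k|\})}\,,\qquad|G|_j=\sum_k\Big(1+\frac{|k|}{K_j}\Big)^{\mathsf s}\|\hat G(k)\|\,.
\]
The norm $|\cdot|_j$ is submultiplicative and dominates the Wiener norm $|G|_{\mathrm W}=\sum_k\|\hat G(k)\|$. The assumption on $\Phi$ gives $\Phi(\max\{K_j,|k-l|\})\le2^{\mathsf s}(1+|l|/K_j)^{\mathsf s}\Phi(\max\{K_j,|k|\})$. Hence
\begin{equation}\label{eq:module}
\|GF\|_{(j)},\ \|FG\|_{(j)}\le2^{\mathsf s}|G|_j\|F\|_{(j)}\,,\qquad\|F\|_{(j+1)}\le2^{\mathsf s}\|F\|_{(j)}\,.
\end{equation}
If $F$ has only modes $|k|>K_{j+1}$, then $\|F\|_{(j+1)}=\|F\|_{(j)}$.

\emph{The iteration.} Start from $H^{(0)}=\frac E2\sigma^3+A$ and $Y_0=1$. Suppose that $H^{(j)}=\frac{e_j}2\sigma^3+A_j$ has been constructed, with $A_j$ continuous, traceless and self-adjoint, $\|A_j\|_{(j)}\le2$, and $e_j\in[E_0/2,3E_0]$. Let $\ell_j=(\Phi_j\Delta_j)^{1/2}$; for small $c_*$ we have $\Phi_j\le\ell_j\le\Delta_j/2$. We discard $E$ unless
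\begin{equation}\label{eq:melnikov}
|\omega\cdot k+e_j|\ge\ell_j\qquad\text{for }0<|k|\le K_{j+1}\,.
\end{equation}
Let $P_j$ be the part of $A_j$ with $|k|\le K_{j+1}$, and let $Z_j$ be the diagonal part of $\hat A_j(0)$. Solve
\[
\big[\tfrac{e_j}2\sigma^3,G_j\big]-\ii\,\omega\cdot\partial G_j=Z_j-P_j
\]
mode by mode, for a traceless anti-self-adjoint trigonometric polynomial $G_j$. The divisors are $\omega\cdot k$ with $k\ne0$, and $\omega\cdot k\pm e_j$. There are at most $C2^{nj}$ points $\omega\cdot k$ involved, and they are $\Delta_j$-separated. With \eqref{eq:melnikov} this gives
\begin{equation}\label{eq:G}
|G_j|_j\le C\Phi_j\Big(\frac1{E_0}+\frac1{\ell_j}+\frac{j+1}{\Delta_j}\Big)\le C\Big(\frac{\Phi_j}{E_0}+x_j\Big)\,.
\end{equation}
Put $Y_{j+1}=Y_je^{G_j}$ and $H^{(j+1)}=e^{-G_j}H^{(j)}e^{G_j}-\ii e^{-G_j}\omega\cdot\partial e^{G_j}$. Then $\frac{e_{j+1}}2\sigma^3=\frac{e_j}2\sigma^3+Z_j$ and
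\[
A_{j+1}=(A_j-P_j)+\big(e^{-G_j}A_je^{G_j}-A_j\big)+\int_0^1\big(e^{-zG_j}(Z_j-P_j)e^{zG_j}-(Z_j-P_j)\big)\ud z\,.
\]
By \eqref{eq:module}, $\|A_{j+1}\|_{(j+1)}\le(1+C|G_j|_j)\|A_j\|_{(j)}$. Also $|e_{j+1}-e_j|\le4\Phi_j$. Since $\|A\|_{(0)}\le1$, the induction closes by \eqref{eq:G} if $c_*$ is small. Moreover $|Y_j-1|_{\mathrm W}\le C\Sigma$, and
\begin{equation}\label{eq:conj}
\ii\,\omega\cdot\partial Y_j=H^{(0)}Y_j-Y_jH^{(j)}\,.
\end{equation}

\emph{The limit.} If $E$ is never discarded, then $e_j\to E_\infty$ and $Y_j\to Y$ in the Wiener norm. The Fourier coefficients of $Y_jA_j$ are $O(\Phi_j)$ and tend to zero. So $\ii\,\omega\cdot\partial Y=H^{(0)}Y-\frac{E_\infty}2Y\sigma^3$ in the sense of distributions. The right hand side is continuous. Taking Fej\'er means, we see that the equation holds classically along every orbit, which gives the formula for the propagator.

\emph{The discarded set.} Let $E$ and $E'$ both reach step $j$, and use primes for the objects built from $E'$. By \eqref{eq:conj}, $F=Y_j^*Y_j'$ satisfies
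\[
\ii\,\omega\cdot\partial F=H^{(j)}F-FH'^{(j)}+\tfrac{E'-E}2\,Y_j^*\sigma^3Y_j'\,.
\]
Average the upper left entry over $\T^n$. The left hand side gives zero. The averages of $A_jF$ and $FA_j'$ are at most $C\Phi_j$, because $|F|_{\mathrm W}\le C$. The average of the entry of $Y_j^*\sigma^3Y_j'$ has modulus at least $\frac12$. Therefore
\[
|E-E'|\le2|e_j-e_j'|+C\Phi_j\,.
\]
So the set on which \eqref{eq:melnikov} fails for a given $k$ has diameter at most $C\ell_j$. Failure requires $|\omega\cdot k|\le3E_0+\ell_j$. As $\ell_j\le\Delta_j/2\le|\omega\cdot k|/2$, this forces $0<|\omega\cdot k|\le6E_0$, which holds for at most $12E_0/\Delta_j$ of the modes. The total discarded measure is at most $CE_0\sum_j\ell_j/\Delta_j\le CE_0\Sigma$.
\end{proof}

\subsection{The remaining modes}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
(ii) Here $s>n-1$, and we take $\tau\in(n-1,s)$. The variable $\sup_k|z_k|/(2+\log|k|)$ is almost surely finite. So there is $Z_0$, depending on $\delta$, such that with probability at least $1-\delta/8$ the function $A=\sum_a\xi_a\sigma^a$ satisfies the hypothesis of Proposition \ref{prop:kam} with
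\[
\Phi(K)=Z_0K^{-s}(2+\log K)\,.
\]
Then $\Sigma\le CZ_0/E_0+C(Z_0/\lambda)^{1/2}$. When the conclusion of the proposition holds, the magnetization stays above $1-C\Sigma$ at all times. Otherwise it is at least $-1$. Hence $\mathcal M_\lambda(t)\ge1-\delta/4-C\Sigma\ge1-\delta$ for large $E_0$ and $\lambda$.

(i) Here $\frac{n-1}2<s<n-1$ and $\theta=s/(n-1-s)$. For small $\eta\in(0,1)$ with $\eta<2p$, put
\[
\tau=n-1+\eta\,,\qquad K_*=\lambda^{1/(\tau-s+\eta)}\,,\qquad T=\lambda^{\theta-\varepsilon}\,,
\]
and choose $\eta$ so small that $K_*^s\ge T\lambda^{\varepsilon/2}$. We split the variances by means of the formula $\langle k\rangle^{-2s}=c_s\int_0^\infty z^{s-1}e^{-z\langle k\rangle^2}\ud z$. For $k\in\Z^n$ let
\[
\tilde a_k^2=\langle\nu\cdot k\rangle^{-2r}\,c_s\int_0^{K_*^{-2}}z^{s-1}e^{-z\langle k\rangle^2}\ud z\,.
\]
Then $\tilde a_k^2\le C\max\{K_*,|k|\}^{-2s}$ and $0\le a_k^2-\tilde a_k^2\le C\langle k\rangle^{-2s}e^{-|k|^2/(2K_*^2)}$. In law, $\xi_a=\xi_a^{\rm lo}+\xi_a^{\rm hi}$, where the two terms are independent series like \eqref{eq:xi} with variances $a_k^2-\tilde a_k^2$ and $\tilde a_k^2$.

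\emph{Low modes.} With probability at least $1-\delta/8$, the function $A=\sum_a\xi_a^{\rm lo}\sigma^a$ satisfies the hypothesis of Proposition \ref{prop:kam} with
\[
\Phi(K)=Z_0K^{-s}(2+\log K)\min\{1,(K_*/K)^n\}\,,\qquad\mathsf s=s+n\,,
\]
where $Z_0$ does not depend on $\lambda$ or $\varepsilon$. Since $0<\tau-s<n$ and $K_*^{\tau-s}/\lambda=K_*^{-\eta}$,
\[
\Sigma\le CZ_0/E_0+C_\eta Z_0^{1/2}K_*^{-\eta/2}\log(2K_*)\,,
\]
and the second term tends to zero as $\lambda\to\infty$. Fix $E$ and $\xi^{\rm lo}$ for which the conclusion of the proposition holds, and put $Q(t)=Y(\omega t)\sigma^3Y^*(\omega t)$. Then $\|Q(t)-\sigma^3\|\le C\Sigma$, and $Q$ is conserved by the dynamics without $\xi^{\rm hi}$. For the full propagator $U$,
\[
\frac{\mathrm d}{\mathrm dt}\,U^*QU=\sum_a\xi_a^{\rm hi}(\omega t)\,U^*\ii[\sigma^a,Q]U\,.
\]

\emph{High modes.} The process $\xi_a^{\rm hi}(\omega t)$ has covariance $\mathsf C(t)=\sum_{k\ne0}\tilde a_k^2e^{\ii\Omega_kt}$. By Duhamel's formula, the derivative of $U^*\ii[\sigma^a,Q]U$ with respect to this process, in a direction $f$, has norm at most $C\int_0^t|f|$. Gaussian integration by parts therefore gives, for $t\le T$,
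\begin{equation}\label{eq:novikov}
\big\|\E_{\rm hi}\,U^*(t)Q(t)U(t)-Q(0)\big\|\le CT\int_0^T|\mathsf C(t')|\ud t'\,.
\end{equation}
The sequence $\tilde a_k^2$ is a positive mixture of the Gaussians $e^{-z|k|^2-z'(\nu\cdot k)^2}$. By Poisson summation, $\mathsf C(t)+\tilde a_0^2\ge0$. Using this positivity, then \eqref{eq:sep} and $\tau<2s$,
\[
\int_0^T|\mathsf C|\le T\tilde a_0^2+e\sum_{k\in\Z^n}\frac{\tilde a_k^2\,T}{1+T^2\Omega_k^2}\le C\sum_{K=2^jK_*,\ j\ge0}K^{-2s}\Big(T+\frac{K^\tau}\lambda\Big)\le C\big(TK_*^{-2s}+K_*^{-s}\big)\,.
\]
So the right hand side of \eqref{eq:novikov} is at most $C\lambda^{-\varepsilon/2}$. Averaging over $E$ and $\xi^{\rm lo}$,
\[
\mathcal M_\lambda(t)\ge1-\delta/4-C\Sigma-C\lambda^{-\varepsilon/2}\qquad\text{for }0\le t\le T\,.
\]
This is at least $1-\delta$ if we take first $E_0$, and then $\lambda$, large enough.
\end{proof}

\end{document}
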